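# The nearest equilibrium never changes: a short proof that proportional response converges in exchange economies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brânzei, Devanur and Rabani showed that proportional response in a linear exchange economy converges in utilities and allocations. They also described how its prices can cycle, and stated that a lazy version converges in prices too. We give a short, elementary proof of all these results.

The main observation is that one round changes the relative entropy from every equilibrium allocation by the same amount. The nearest equilibrium allocation therefore never changes, and it must be the limit. This identifies the limit and shows that it does not depend on how much the agents save. The description of price cycles can then be read off the update rule. We also supply a step missing from the original proof of price convergence.

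## 1. The model and the theorem

There are $n$ agents, and agent $i$ owns one unit of good $i$. The valuation matrix $(a_{ij})$ is nonnegative and has no zero row or column. An *allocation* is a nonnegative matrix $x$ whose columns sum to $1$. It gives agent $i$ utility $u_i(x)=\sum_j a_{ij}x_{ij}$.

An allocation $z$ and prices $q\ge 0$ form an *equilibrium* if, for each $i$, row $i$ of $z$ maximizes agent $i$'s utility among the nonnegative bundles costing at most $q_i$. As in [1], we assume that an equilibrium exists. Fix one, with prices $p^*$ and utilities $u^*$. Every good is valued by someone, so $p^*>0$, and
$$u_i^*=p_i^*\max_j \frac{a_{ij}}{p_j^*}>0. \tag{1}$$

**The dynamics.** In each round, agent $i$ spends a fixed fraction $\alpha_i\in(0,1]$ of her money. The initial bids $b_{ij}(0)\ge0$ are positive whenever $a_{ij}>0$, and her initial budget is $B_i(0)=\sum_j b_{ij}(0)$. For $t\ge0$,
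$$p_j(t)=\sum_i b_{ij}(t),\qquad x_{ij}(t)=\frac{b_{ij}(t)}{p_j(t)},\qquad u_i(t)=u_i(x(t)),$$
$$B_i(t+1)=\alpha_ip_i(t)+(1-\alpha_i)B_i(t),\qquad b_{ij}(t+1)=\frac{a_{ij}x_{ij}(t)}{u_i(t)}\,B_i(t+1).$$
The dynamics is *non-lazy* if all $\alpha_i=1$, and *lazy* if all $\alpha_i<1$.

By induction, prices, budgets and utilities stay positive, and so does $x_{ij}(t)$ when $a_{ij}>0$. The total money $\sum_iB_i(t)/\alpha_i$ is conserved, because $\sum_ip_i(t)=\sum_iB_i(t)$. Call a vector $q$ *normalized* if $\sum_iq_i/\alpha_i=1$. By scaling, we may assume that $B(t)$ and $p^*$ are normalized.

For a positive vector $q$, define
$$G_q(t)=\sum_i q_i\log\frac{u_i^*}{u_i(t)},\qquad D_q(z,x)=\sum_{i,j:\,z_{ij}>0}q_jz_{ij}\log\frac{z_{ij}}{x_{ij}}.$$
Thus $G_{p^*}$ is the gap in the Eisenberg–Gale objective, and $D_q$ is a weighted sum of the relative entropies of the columns.

**Theorem 1.** For every $\alpha\in(0,1]^n$:

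**(a) Utilities.** $u(t)\to u^*$. The gaps $G_{p^*}(t)$ are nonnegative and have a finite sum, so their average over $T$ rounds is $O(1/T)$.

**(b) Allocations.** $x(t)$ converges to an equilibrium allocation $z$. This $z$ is the unique minimizer of $D_{p^*}(\,\cdot\,,x(0))$ over all equilibrium allocations.

To describe the prices, let $\Gamma$ be the digraph on the agents with an arc $i\to j$ whenever $z_{ij}>0$, and a loop at $i$ whenever $\alpha_i<1$. The equilibrium payments $p_j^*z_{ij}$ form a circulation, so every arc lies on a directed cycle. Hence $\Gamma$ is a disjoint union of strongly connected components.

We use the standard cyclic decomposition [8, Theorem 1.8.4]. Each component splits into cyclically ordered *classes*, and every arc leads from a class to the next one. If there are $d$ classes, then for every sufficiently large multiple $L$ of $d$, there is a walk of length $L$ from any vertex to any vertex of its class. The component is *aperiodic* if $d=1$, as happens when it contains a loop. Write $C(j)$ for the class of $j$.

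**Theorem 2.** For every $\alpha\in(0,1]^n$:

**(a) Cycles.** Every limit point of the bids has the form $b_{ij}=\lambda_{C(j)}\,p_j^*z_{ij}$, with all $\lambda_C>0$. So the ratio of price to equilibrium price is constant on each class, and each class buys only from the next. In the non-lazy dynamics, a step from such a point keeps the allocation $z$ and passes each $\lambda_C$ to the next class. In particular, the point is periodic.

**(b) Prices.** Suppose every component of $\Gamma$ is aperiodic, as is always the case for the lazy dynamics. Then $p(t)\to q$ and $b_{ij}(t)\to q_jz_{ij}$ for some $q$ such that $(z,q)$ is an equilibrium.

## 2. Previous work and what is new

Brânzei, Devanur and Rabani [1] gave Theorem 1(a), convergence of allocations in the lazy and non-lazy cases, the description of non-lazy limit cycles, and Theorem 2(b) in the lazy case. Their relative-entropy potential extends the one Zhang [2] used for Fisher markets.

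Cheung, Cole and Tao [3] later treated strictly concave gross-substitutes utilities. For exchange markets, their stated result is convergence of allocations under the lazy dynamics. I know of no proof of the full linear result other than that of [1].

The simplifications are as follows.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Facts about equilibria | An auxiliary Fisher market, the Eisenberg–Gale theorem [4], and uniqueness of Fisher prices and of exchange utilities | The linear identity (3) |
| Allocations | Separate lazy and non-lazy proofs. The latter splits the potential into price and allocation parts, chooses an extremal pair of a limit bid and an equilibrium, and compares a second limit point | One paragraph for all $\alpha$, from a conserved quantity, with no reference to limit bids or limit prices |
| Cycles | A nonlinear system for the price ratios, solved by a maximum principle | $x_{ij}(t+1)/x_{ij}(t)\to1$ whenever $z_{ij}>0$ |

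The proof also gives three statements not in [1]:

- The limit allocation is identified. Given $x(0)$, it is independent of $\alpha$.
- Allocations converge when only some agents save.
- Aperiodicity suffices for prices to converge. For example, one saver in each component is enough.

The price argument in [1, §3.2] is incomplete, as explained before the proof of Theorem 2(b). We give a complete one.

**Credit for ideas.** The descent argument for Theorem 1(a) is that of [1, 2], in additive form. Inequality (7) is the easy direction of [4]. The principle that multiplicative updates preserve an entropy projection is classical for iterative proportional fitting [5]. It also appears for mirror descent [6] and route choice [7]. Our point is that it still holds when budgets are endogenous and need not converge, so that it separates the allocations from the cycling of prices.

## 3. Proofs

We need only two facts about the relative entropy $\mathrm{KL}(\pi\|\sigma)=\sum_i\pi_i\log(\pi_i/\sigma_i)$ of probability vectors. It is nonnegative, and for fixed $\pi$ it tends to $0$ if and only if $\sigma\to\pi$.

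### The identities

Let $q$ be any positive normalized vector. Write $D=D_q$ and $G=G_q$, and put
$$c_{ij}=\frac{a_{ij}q_i}{u_i^*q_j},\qquad v_i(t)=\frac{u_i(t)}{u_i^*},\qquad r_i(t)=\frac{p_i(t)}{B_i(t)}.$$
By the definition of $c$, every bundle $(x_{ij})_j$ satisfies
$$q_i\,\frac{u_i(x)}{u_i^*}=\sum_jc_{ij}q_jx_{ij}. \tag{2}$$
For an allocation $x$, summing over $i$ gives
$$\sum_iq_i\Big(\frac{u_i(x)}{u_i^*}-1\Big)=\sum_{i,j}(c_{ij}-1)\,q_jx_{ij}. \tag{3}$$

Let $Z$ be the set of allocations with utilities $u^*$. Call $(z,q)$ a *rest point* if $z\in Z$ and $c_{ij}=1$ whenever $z_{ij}>0$. At a rest point, the matrix $(q_jz_{ij})$ has column sums $q_j$ and, by (2), row sums $q_i$. If in addition all $c_{ij}\le1$, then (2) shows that no affordable bundle gives agent $i$ more than $u_i^*$. The rest point is then an equilibrium.

For $q=p^*$, equation (1) gives $c_{ij}\le1$ for all $i,j$. If $z\in Z$, the left side of (3) vanishes at $x=z$, so every term on the right vanishes. Hence **$(z,p^*)$ is a rest point and an equilibrium for every $z\in Z$.**

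The update rule can be written as
$$x_{ij}(t+1)=\rho_{ij}(t)\,x_{ij}(t),\qquad \rho_{ij}(t)=c_{ij}\cdot\frac{B_i(t+1)}{q_i\,v_i(t)}\cdot\frac{q_j}{p_j(t+1)}. \tag{4}$$
Let $(z,q)$ be a rest point. Then $D(z,x(t))$ is finite, since $z_{ij}>0$ implies $a_{ij}>0$. On the support of $z$, the first factor of $\rho_{ij}$ is $1$. The second depends only on $i$, and the third only on $j$. Summing $\log\rho_{ij}(t)$ with weights $q_jz_{ij}$ therefore gives
$$\boxed{\,D(z,x(t))-D(z,x(t+1))=G(t)-\sum_iq_i\log r_i(t+1).\,} \tag{5}$$
**The right side does not depend on $z$.**

To absorb the last sum, add the relative entropy between the money distributions $(q_i/\alpha_i)$ and $(B_i(t+1)/\alpha_i)$:
$$E(t)=D(z,x(t))+\sum_i\frac{q_i}{\alpha_i}\log\frac{q_i}{B_i(t+1)}\ \ge0.$$
Since $B_i(t+2)/B_i(t+1)=1-\alpha_i+\alpha_ir_i(t+1)$, identity (5) becomes
$$E(t)-E(t+1)=G(t)+\sum_iq_i\,h_i(r_i(t+1)), \tag{6}$$
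where $h_i(r)=\alpha_i^{-1}\log(1-\alpha_i+\alpha_ir)-\log r$. Concavity of the logarithm gives $h_i\ge0$.

### Proof of Theorem 1(a)

Take $q=p^*$ and any $z\in Z$. By (3), $\sum_iq_i(v_i(t)-1)\le0$, so
$$G(t)\ \ge\ \sum_iq_i\big(v_i(t)-1-\log v_i(t)\big)\ \ge\ 0. \tag{7}$$
Thus every term on the right of (6) is nonnegative, and their total over all $t$ is at most $E(0)$. In particular, $\sum_tG(t)\le E(0)$.

The function $v-1-\log v$ vanishes at $1$, strictly decreases before $1$, and strictly increases after $1$. The same holds for $h_i$ when $\alpha_i<1$, because $h_i'(r)$ has the sign of $(1-\alpha_i)(r-1)$. Therefore
$$v_i(t)\to1\ \text{ for all } i,\qquad r_i(t)\to1\ \text{ whenever }\alpha_i<1. \tag{8}$$
This proves (a). ∎

The equilibrium fixed in Section 1 was arbitrary, and $u(t)$ has only one limit. So all equilibria have the same utilities, and $Z$ is exactly the set of equilibrium allocations.

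### Proof of Theorem 1(b)

Keep $q=p^*$. Let $z=\lim_k x(t_k)$ be any limit point of the allocations. By (a), $z\in Z$. For any other $z'\in Z$, identity (5) shows that $D(z',x(t))-D(z,x(t))$ is constant in $t$. Since $D(z,x(t_k))\to0$,
$$D(z',x(0))-D(z,x(0))=\lim_k D(z',x(t_k))>0.$$
So $z$ is the unique minimizer of $D(\,\cdot\,,x(0))$ on $Z$. The bounded sequence $x(t)$ thus has only one limit point, and it converges. ∎

### Proof of Theorem 2(a)

Keep $q=p^*$ and let $z=\lim x(t)$. Put $\beta_i(t)=B_i(t)/p_i^*$, and write $f(t)\sim g(t)$ for $f(t)/g(t)\to1$. For every $j$,
$$B_j(t+1)\sim p_j(t). \tag{9}$$
This is an equality if $\alpha_j=1$, and follows from (8) otherwise. Since $E(t)\le E(0)$ and all budgets are at most $1$, the budgets are bounded away from $0$. By (9), so are the prices.

If $z_{ij}>0$, then $\rho_{ij}(t)=x_{ij}(t+1)/x_{ij}(t)\to1$. By (4) and (8), $p_j(t)/p_j^*\sim\beta_i(t)$. With (9), this gives
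$$\beta_j(t+1)\sim\beta_i(t).$$
By (8), the same relation holds when $i=j$ and $\alpha_i<1$. So it holds along every arc $i\to j$ of $\Gamma$.

If $i$ and $k$ are in the same class, both have walks to $i$ of a common length $L$. Hence
$$\beta_i(t)\sim\beta_i(t+L)\sim\beta_k(t). \tag{10}$$
By (9), $p_i(t)/p_i^*\sim p_k(t)/p_k^*$. As $b_{ij}(t)=p_j(t)x_{ij}(t)$, every limit point of the bids has the stated form.

One non-lazy step from such a point produces the bids
$$\frac{a_{ij}z_{ij}}{u_i^*}\,\lambda_{C(i)}\,p_i^*=\lambda_{C(i)}\,p_j^*z_{ij}.$$
Whenever $z_{ij}>0$, the class $C(i)$ is the predecessor of $C(j)$. So the multipliers advance by one class and the allocation stays $z$. ∎

### Proof of Theorem 2(b)

One point needs care. In [1, §3.2], a limit point is shown to have equilibrium utilities and budgets equal to prices, and it is then asserted to be an equilibrium. These two properties do not suffice.

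For example, let $a_{11}=a_{22}=2$ and $a_{12}=a_{21}=1$. Let each agent bid only on her own good, with $b_{11}=3b_{22}>0$. Both properties hold, but agent 1 prefers to buy good 2. We must show that the dynamics cannot accumulate at such a point.

*Proof.* Now let $q$ be a limit point of $B(t)$. It is positive and normalized. By (10) and aperiodicity, $q_i/p_i^*$ is constant on each component of $\Gamma$. Replacing $p^*$ by $q$ therefore leaves $c_{ij}$ unchanged on the support of $z$, so $(z,q)$ is a rest point. From now on, $c$ and $E$ refer to this rest point. By the choice of $q$, we have $\liminf E(t)=0$.

Let $V=\{(i,j):c_{ij}>1\}$ and $e(t)=2\sum_Vq_jx_{ij}(t)$. Since $z$ vanishes on $V$, we have $e(t)\to0$. By (6), the inequality $\log v\le v-1$, and (3),
$$E(t+1)-E(t)\le\sum_{V}(c_{ij}-1)\,q_jx_{ij}(t). \tag{11}$$

The prices $p(t+1)$ and the factors $\rho_{ij}(t)$ are continuous functions of $(x(t),B(t+1))$ near $(z,q)$. At $(z,q)$ their values are $q$ and $c_{ij}$. So there is $\delta>0$ such that
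$$E(t)<\delta\quad\Longrightarrow\quad \rho_{ij}(t)-1\ge\tfrac12(c_{ij}-1)\ \text{ for all }(i,j)\in V. \tag{12}$$
When $E(t)<\delta$, the right side of (11) is therefore at most $e(t+1)-e(t)$. That is, $F=E-e$ satisfies $F(t+1)\le F(t)$.

Choose $s$ such that $F(s)<\delta/2$ and $e(t)<\delta/2$ for all $t\ge s$. By induction, $E(t)<\delta$ and $F(t+1)\le F(t)$ for all $t\ge s$. So $F$ converges to its lower limit, $0$. Hence $E(t)\to0$ and $B(t)\to q$. By (9), $p(t)\to q$, and so $b_{ij}(t)\to q_jz_{ij}$.

Finally, if $(i,j)\in V$, then (12) makes the positive quantity $x_{ij}(t)$ grow geometrically from time $s$ on. This is impossible, since $x_{ij}(t)\le1$. So $V$ is empty, and $(z,q)$ is an equilibrium. ∎

## 4. Comparison with the original statements

**The rate.** With $q=p^*$, the logarithm of the potential $f(t)$ in [1] equals $E(t)+\sum_iq_ih_i(r_i(t))$. So (6) recovers their bound with the same constant:
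$$\sum_{t=1}^TG(t)\le E(1)\le\log f(1).$$
As in [1], this is a rate for the average over rounds, not for the last iterate.

**The classes.** In [1, §4], classes are generated by the relation of buying a common good. All buyers of good $j$ lie in the class preceding $C(j)$, so each of those classes is contained in one of ours. Theorem 2(a) therefore implies their characterization. Like theirs, it describes every limit point, and does not assert that all limit points lie on a single periodic orbit.

## References

1. S. Brânzei, N. Devanur and Y. Rabani. Proportional dynamics in exchange economies. *Proc. 22nd ACM Conference on Economics and Computation*, 2021. arXiv:1907.05037.
2. L. Zhang. Proportional response dynamics in the Fisher market. *Theoretical Computer Science* 412 (2011), 2691–2698.
3. Y. K. Cheung, R. Cole and Y. Tao. Proportional response dynamics in gross substitutes markets. arXiv:2506.02852, 2025.
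4. E. Eisenberg and D. Gale. Consensus of subjective probabilities: the pari-mutuel method. *Annals of Mathematical Statistics* 30 (1959), 165–168.
5. I. Csiszár. I-divergence geometry of probability distributions and minimization problems. *Annals of Probability* 3 (1975), 146–158.
6. S. Gunasekar, J. Lee, D. Soudry and N. Srebro. Characterizing implicit bias in terms of optimization geometry. *Proc. ICML*, 2018.
7. J. Li, Q. Wang, L. Feng, J. Xie and Y. M. Nie. A day-to-day dynamical approach to the most likely user equilibrium problem. arXiv:2401.08013, 2024.
8. J. R. Norris. *Markov Chains*. Cambridge University Press, 1997.
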